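\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}

\title[Sharp stability for Gr\"unbaum's inequality]{Sharp stability for Gr\"unbaum's inequality and the Winternitz measure of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal form of stability in Gr\"unbaum's inequality. Suppose that a hyperplane through the centroid of a convex body in $\R^n$ cuts off the fraction $(n/(n+1))^n+\eps$ of its volume. We prove that the body is within $100\sqrt{n\eps}$ of a cone in relative symmetric difference, and that both the exponent and the dependence on the dimension are sharp. The best previous estimate was $3^{n+7}n^{n+2}\eps^{1/(2n)}$.

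We also show that the Winternitz measure of symmetry, or equivalently the maximal halfspace depth, controls the volume distance to a simplex \emph{linearly} in every dimension. In the Banach--Mazur distance, the optimal exponents for the two problems turn out to be $1/(n+1)$ and $1/n$.

\bigskip
\noindent\textbf{Keywords.} Gr\"unbaum's inequality, stability, Brunn--Minkowski inequality, measures of symmetry, halfspace depth

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 52A40, 52A20, 52A38
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

No hyperplane through the centroid of a convex body can divide its volume very unevenly. This principle goes back to Winternitz in the plane \cite{Bla} and to Gr\"unbaum in general \cite{Gru}, and it is used well outside convex geometry. It gives the convergence rate of cutting plane methods \cite{BV}, the $64\%$ majority rule in social choice \cite{CN}, and the lower bound on the depth of Tukey's median for uniform distributions on convex bodies \cite{NSW}. Extensions continue to appear; see for instance \cite{MNRY,LY}.

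This paper concerns the bodies for which the principle is almost sharp. There are two versions of the question. If one cut through the centroid is nearly as uneven as possible, the body should be close to a cone. If every point admits such a cut, it should be close to a simplex. We find the optimal rate in both cases.

\subsection{Stability of Gr\"unbaum's inequality}
Throughout, $n\ge2$. Let $K\subset\R^n$ be a convex body, and let $H$ be a closed halfspace whose boundary contains the centroid of $K$. Gr\"unbaum's inequality states that
\begin{equation}\label{eq:G}
\eps(K,H):=\frac{|K\cap H|}{|K|}-q_n\ge0,\qquad q_n:=\Big(\frac n{n+1}\Big)^n .
\end{equation}
Equality holds for cones with base parallel to $\partial H$ and apex in $H$. Here a \emph{cone} is the convex hull of an $(n-1)$-dimensional convex body and a point outside its hyperplane. The distance to the extremal bodies is measured by
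\[
A(K):=\inf\Big\{\frac{|K\triangle\Gamma|}{|K|}:\ \Gamma\text{ a cone}\Big\}.
\]
Groemer \cite{Gro} proved in 2000 that $A(K)\le C_n\eps^{1/(2n^2)}$. Tanganelli Castrill\'on \cite{Tan} improved this to $A(K)\le3^{n+7}n^{n+2}\eps^{1/(2n)}$, which to our knowledge is the best estimate available. Stability of the underlying one-dimensional distribution has also been studied in metric measure spaces \cite{BOS}. Our first result is the optimal estimate.

\begin{theorem}\label{thm:cone}
For all $K$ and $H$ as above there is a cone $\Gamma$, with base parallel to $\partial H$ and $|\Gamma|=|K|$, such that
\[
|K\triangle\Gamma|\le100\sqrt{n\,\eps(K,H)}\;|K| .
\]
Conversely, in every dimension there are pairs $(K,H)$ with arbitrarily small $\eps(K,H)>0$ and $A(K)\ge\frac1{600}\sqrt{n\,\eps(K,H)}$.
\end{theorem}

The cone used in \cite{Tan} has its apex in $K$ and passes through the central section. Such a choice cannot give an exponent above $1/n$. Indeed, removing a tip of height $x$ from a cone creates a deficit of order $x^n$, but moves the apex by $x$. We instead read off the apex from two parallel sections in the bulk of $K$. These sections nearly achieve equality in the Brunn--Minkowski inequality, so they are nearly homothetic. The main step is to pass from these two sections to all the others with a loss that is linear and independent of the dimension (Lemma~\ref{lem:extra}).

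To obtain the factor $\sqrt n$ we use Dar's strengthening of the Brunn--Minkowski inequality, proved in the recent preprint \cite{DarProof}. Nothing else in the paper depends on that preprint. With older stability results, the same argument gives the sharp exponent with the constant $Cn^{5/2}$; see Remark~\ref{rem:noDar}.

\subsection{Stability for the Winternitz measure}
The maximal halfspace depth of $K$ is
\[
D(K):=\max_{x\in K}\ \min_{H\ni x}\frac{|K\cap H|}{|K|},
\]
where $H$ ranges over closed halfspaces. The ratio $D/(1-D)$ is the Winternitz measure of symmetry \cite{Gru63,NSW}. By \eqref{eq:G} we have $D(K)\ge q_n$, and equality holds only for simplices.

Applied at the centroid, the estimates above show that a body with $D(K)$ close to $q_n$ is close to a cone. Stability of the simplex is well understood for the Minkowski measure of symmetry \cite{Bor,Sch09,BGG}, but we know of no corresponding estimate for $D$ when $n\ge3$. Theorem~\ref{thm:cone} might suggest the exponent $1/2$. In fact the rate is linear.

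\begin{theorem}\label{thm:simplex}
There is $C_n<\infty$ such that, for every convex body $K\subset\R^n$ and every simplex $\Delta$ of minimal volume containing $K$,
\[
D(K)-q_n\le\frac{|\Delta\setminus K|}{|K|}\le C_n\big(D(K)-q_n\big).
\]
\end{theorem}

The proof linearizes the Brunn--Minkowski inequality at the simplex. The normalized measure on $\Delta\setminus K$ converges to a measure on $\partial\Delta$ with a convex density on each face. We show that every such limit increases $D$ at first order. Since this argument uses compactness, the constant $C_n$ is not explicit.

\subsection{Applications}
We also obtain sharp estimates in terms of inclusions. For an affinely invariant class $\mathcal C$ of convex bodies, put
\[
\dist(K,\mathcal C):=\inf\{\lambda-1:\ \Gamma\subset K\subset\lambda\Gamma+y\text{ for some }\Gamma\in\mathcal C,\ y\in\R^n\}.
\]
This is the Banach--Mazur distance from $K$ to $\mathcal C$, minus one.

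\begin{theorem}\label{thm:BM}
For all $K$ and $H$ as above,
\[
\dist(K,\mathrm{cones})\le C_n\,\eps(K,H)^{1/(n+1)},\qquad
\dist(K,\mathrm{simplices})\le C_n\big(D(K)-q_n\big)^{1/n}.
\]
Both exponents are optimal in every dimension.
\end{theorem}

\section{Some tools from Brunn--Minkowski theory}

We refer to \cite{Sch} for standard facts on convex bodies. We write $h_P$ for the support function of $P$, $d_H$ for the Hausdorff distance, and $B$ for the Euclidean unit ball.

\subsection{An extrapolation inequality}
The following lemma says that a concave family of convex sets which changes little between two parameters cannot grow much beyond them.

\begin{lemma}\label{lem:extra}
Let $P,P',Q,N\subset\R^d$ be nonempty compact convex sets, and let $k\ge0$. If $P+kP'\subset(1+k)Q$ and $N\subset P'\cap Q$, then
\[
|\conv(P\cup Q)|^{1/d}\le(1+k)|Q|^{1/d}-k|N|^{1/d}.
\]
\end{lemma}

\begin{proof}
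The set of points $x$ with $x+kN\subset(1+k)Q$ is convex, and it contains both $P$ and $Q$. Hence $\conv(P\cup Q)+kN\subset(1+k)Q$. Now apply the Brunn--Minkowski inequality.
\end{proof}

\subsection{Known refinements of the Brunn--Minkowski inequality}
Let $L,M\subset\R^d$ be convex bodies, and put $m=\max_y|(L+y)\cap M|$. Dar \cite{Dar} conjectured that
\begin{equation}\label{eq:Dar}
|L+M|^{1/d}\ge m^{1/d}+\Big(\frac{|L||M|}{m}\Big)^{1/d}.
\end{equation}
This is elementary for $d=1$. It was proved for $d=2$ by Xi and Leng \cite{XL}, and for all $d$ in \cite{DarProof}. Segal \cite{Seg} observed that \eqref{eq:Dar} implies a stability estimate of the kind in part (a) below.

We also need Diskant's inequality \cite{Dis}, \cite[Section 7.2]{Sch}. Let $P,Q\subset\R^d$ be convex bodies with $d\ge2$. Let $V=V(P,\dots,P,Q)$, and let $\varrho$ be the largest number such that $P$ contains a translate of $\varrho Q$. Then
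\begin{equation}\label{eq:Dis}
\big(V^{1/(d-1)}-\varrho|Q|^{1/(d-1)}\big)^d\le V^{d/(d-1)}-|P||Q|^{1/(d-1)} .
\end{equation}

\begin{lemma}\label{lem:two}
Let $L,M\subset\R^d$ be convex bodies with $|L|=r|M|$, $r\le1$, and $|\frac12(L+M)|\le|M|$.
\begin{enumerate}
\item[(a)] There is $y$ such that $|(L+y)\cap M|=(1-\theta)^d|M|$, where $0\le\theta\le\sqrt{\log(1/r)/d}$.
\item[(b)] If $B\subset M\subset dB$ and $1-r$ is small in terms of $d$, there is $y$ such that $d_H(L+y,M)\le C_d(1-r)^{1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $m=(1-\theta)^d|M|$. By \eqref{eq:Dar}, $2\ge1-\theta+r^{1/d}/(1-\theta)$. This rearranges to $\theta^2\le1-r^{1/d}$, and $1-r^{1/d}\le\log(1/r)/d$.

(b) The case $d=1$ is clear, so let $d\ge2$. Every mixed volume of $L$ and $M$ is at least $r|M|$, and their binomial average is $|\frac12(L+M)|\le|M|$. Hence each of them is at most $(1+2^d(1-r))|M|$. Apply \eqref{eq:Dis} in both orders. We obtain $\varrho\in[1-C_d(1-r)^{1/d},1]$ such that each of $L,M$ contains a translate of $\varrho$ times the other. So $\varrho^2M+y'\subset\varrho L+y\subset M$ for some $y,y'$. The outer inclusion forces $|y'|\le C_d(1-\varrho)$, and the claim follows.
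\end{proof}

\subsection{The first variation at a cone}
In a cone, let $s\in[0,1]$ be the height coordinate that equals $0$ at the apex and $1$ on the base. Under the uniform probability measure, $s$ has density $ns^{n-1}$ and mean $s_0=n/(n+1)$. Set
\begin{equation}\label{eq:Phi}
b:=(n+1)q_n=ns_0^{n-1},\qquad\Phi(s):=b(1-s)-\mathbf 1_{[0,s_0]}(s).
\end{equation}

Now suppose that the height in a body $K$ has density proportional to $ns^{n-1}-g(s)$ on $[0,1]$. Assume that $g\ge0$, that $\rho=\int g$ is small, and that $g=O(\rho)$ near $s_0$. The centroid of $K$ then has height $s_0+\int(s_0-s)g+O(\rho^2)$. Let $H$ be the halfspace of points of smaller height. Since $q_n+b(s_0-s)=b(1-s)$, we get
\begin{equation}\label{eq:first}
\eps(K,H)=\int_0^1\Phi g\,ds+O(\rho^2).
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $\psi:(0,1)\to[0,\infty)$ be convex, with $s^{n-2}\psi$ integrable. Then $\int_0^1\Phi\,\psi\,s^{n-2}ds\ge0$, and equality holds only if $\psi$ is affine.
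\end{lemma}

\begin{proof}
Direct integration gives $\int_0^1\Phi s^{n-2}ds=\int_0^1\Phi s^{n-1}ds=0$. Since $1<b<n+1$, the point $s_1=1-1/b$ lies in $(0,s_0)$. The function $\Phi$ is negative on $(s_1,s_0)$ and positive on $[0,s_1)\cup(s_0,1)$. Let $\ell$ be the affine function that agrees with $\psi$ at $s_1$ and $s_0$. Then $\Phi\,(\psi-\ell)\ge0$, and the integral in question equals $\int_0^1\Phi\,(\psi-\ell)s^{n-2}ds$.
\end{proof}

\section{Sharp quantitative stability for Gr\"unbaum's inequality}\label{sec:cone}

\subsection{The volumes of parallel sections}
Put $d=n-1$ and write points as $(y,t)\in\R^d\times\R$. We may assume that $|K|=1$, that the centroid is the origin, and that $H=\{t\ge0\}$. Let $[t_-,t_+]$ be the range of $t$ on $K$. Define
\[
K_t=\{y:(y,t)\in K\},\qquad f(t)=|K_t|,\qquad F(t)=\int_t^\infty f,\qquad p=F(0)=q_n+\eps,
\]
and
\[
\beta=(n+1)p^{1/n},\qquad\eta=\beta-n,\qquad\alpha=\beta-n-1=\eta-1 .
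\]
After a map $(y,t)\mapsto(c^{-1/d}y,ct)$ we may also assume that $f(0)=np/\beta$. Let $\Gamma$ be the cone with sections $\Gamma_t=(1-t/\beta)K_0$ for $\alpha\le t\le\beta$. These sections have volume
\[
\bar f(t):=f(0)\Big(1-\frac t\beta\Big)^d=\frac{n(\beta-t)^d}{(n+1)^n},
\]
so $|\Gamma|=1$ and $|\Gamma\cap H|=p$. A shear $(y,t)\mapsto(y+tw,t)$ of $K$ preserves all these normalizations. We will choose it later.

For $t<\beta$ put
\[
z(t)=\frac t{\beta-t},\qquad\widehat K_t=(1+z(t))K_t,\qquad r(t)=\frac{|\widehat K_t|}{|K_0|}=\frac{f(t)}{\bar f(t)} .
\]
The map $(y,t)\mapsto((1+z(t))y,z(t))$ is projective on $\{t<\beta\}$, so it preserves convexity. Therefore
\begin{equation}\label{eq:concave}
(1-\lambda)\widehat K_{t'}+\lambda\widehat K_{t''}\subset\widehat K_t
\quad\text{whenever}\quad z(t)=(1-\lambda)z(t')+\lambda z(t''),\quad 0<\lambda<1 .
\end{equation}

The next lemma is a quantitative version of the usual proof of \eqref{eq:G}. Similar comparisons with the profile of a cone appear in \cite{Gru,Tan}.

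\begin{lemma}\label{lem:1D}
With this notation:
\begin{enumerate}
\item[(i)] $0\le\eta\le e\eps$ and $0\le\beta-t_+\le(n+1)\eta^{1/(n+1)}$;
\item[(ii)] $|K\cap\{t<\alpha\}|\le\sqrt{2\eta}$;
\item[(iii)] $r$ is nondecreasing on $(-\infty,0]$, and $1-r(t)\le4\eta/(t-\alpha)^2$ for $\alpha<t\le-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0(t)$ be the volume of the part of $\Gamma$ above height $t$. On $[\alpha,\beta]$ it equals $((\beta-t)/(n+1))^n$. By the Brunn--Minkowski inequality, $F^{1/n}$ is concave on $(-\infty,t_+]$. By our normalization, its tangent at $0$ is $(\beta-t)/(n+1)$. Hence $t_+\le\beta$, and $F\le F_0$ on $\R$. The centroids of $\Gamma$ and $K$ have heights $\beta-n$ and $0$, so
\begin{equation}\label{eq:eta}
\int_\R(F_0-F)\,dt=\eta .
\end{equation}

(i) By \eqref{eq:eta}, $\eta\ge0$. Also $p=q_n(1+\eta/n)^n\ge q_n(1+\eta)$ and $q_n>1/e$, which gives $\eta\le e\eps$. Finally,
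\[
\eta\ge\int_{t_+}^\beta F_0=\Big(\frac{\beta-t_+}{n+1}\Big)^{n+1}.
\]

(ii) Let $v=1-F(\alpha)$. On $[\alpha,\alpha+v]$ we have $F\le1-v$. We also have $F_0(t)\ge1-(t-\alpha)$, because $\bar f\le1$ on $[\alpha,\beta]$. So \eqref{eq:eta} gives $\eta\ge v^2/2$.

(iii) By \eqref{eq:concave}, $r^{1/d}$ is a concave function of $z$ on its support. We have $r(0)=1$. Since $\int_0^\beta f=\int_0^\beta\bar f$, we also have $r(t_0)\ge1$ for some $t_0\in(0,\beta)$. Hence $r$ is nondecreasing on $(-\infty,0]$.

For $t\le-\frac12$, Bernoulli's inequality gives
\[
\bar f(t)\ge\frac n{n+1}\Big(1-\frac1{2(n+1)}\Big)^{n-1}\ge\frac{n(n+3)}{2(n+1)^2}\ge\frac12 .
\]
So for $\alpha\le\tau\le t\le-\frac12$,
\[
F_0(\tau)-F(\tau)=\int_\tau^0(1-r)\bar f\ge\tfrac12(1-r(t))(t-\tau).
\]
Integrate over $\tau\in[\alpha,t]$ and use \eqref{eq:eta}.
\end{proof}

\subsection{Sharp stability in volume}
We can now prove the upper bound in Theorem~\ref{thm:cone}, namely
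\[
|K\triangle\Gamma|\le100\,\delta,\qquad\delta:=\sqrt{n\eps},
\]
for a suitable choice of the shear.

\begin{proof}
Since $|K\triangle\Gamma|\le2$, we may assume that $\delta<1/50$. Then $\eta<1/1800$. Put $M=K_0$ and $L=\widehat K_{-1/2}$. By Lemma~\ref{lem:1D},
\[
1-r(-\tfrac12)\le16.1\,\eta,\qquad\log\big(1/r(-\tfrac12)\big)\le17\eta\le47\eps .
\]
By \eqref{eq:concave}, $\frac12(L+M)$ is contained in some $\widehat K_t$ with $t<0$, and $|\widehat K_t|\le|M|$. Thus Lemma~\ref{lem:two}(a) applies. A shear fixes $M$ and translates $L$ by an arbitrary vector. We choose it so that $N=L\cap M$ satisfies
\[
|N|=(1-\theta)^d|M|,\qquad\theta\le\sqrt{47\eps/d}.
\]
Since $(2\beta+1)/\sqrt{nd}\le3.55$ for $n\ge2$, this gives
\begin{equation}\label{eq:theta}
d\theta\le7\delta<\tfrac17,\qquad a:=(2\beta+1)\theta\le25\delta<\tfrac12 .
\end{equation}
Note that $z(-\frac12)=-1/(2\beta+1)$, and that for $\alpha\le t<\beta$
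\[
|K_t\setminus\Gamma_t|=\bar f(t)\,\frac{|\widehat K_t\setminus M|}{|M|}.
\]
We estimate the nonempty sections in three ranges of $t$.

\smallskip
\emph{The range $0<t<\beta$.} Let $k=(2\beta+1)z(t)$. By \eqref{eq:concave}, $\widehat K_t+kL\subset(1+k)M$. Lemma~\ref{lem:extra} gives $|\conv(\widehat K_t\cup M)|\le(1+k\theta)^d|M|$. Hence
\[
|K_t\setminus\Gamma_t|\le\bar f(t)(1+k\theta)^d-\bar f(t)
=f(0)\Big(1-\frac{(1-a)t}\beta\Big)^d-\bar f(t).
\]
The integral of the right-hand side over $(0,\beta)$ is at most $p/(1-a)-p$. Since $p\le\frac12$, this is at most $25\delta$ by \eqref{eq:theta}.

\smallskip
\emph{The range $-\frac12\le t\le0$.} Here $N\subset\widehat K_t$ by \eqref{eq:concave}, and $|\widehat K_t|\le|M|$. Therefore
\[
|\widehat K_t\setminus M|\le|M|-|N|\le d\theta\,|M|\le7\delta|M| .
\]

\smallskip
\emph{The range $\alpha\le t<-\frac12$.} Define $k$ by $1+k=z(t)/z(-\frac12)$. Since $t\ge-1$, we have $0<k<1$. By \eqref{eq:concave}, $\widehat K_t+kM\subset(1+k)L$. Lemma~\ref{lem:extra} and $|L|\le|M|$ give $|\conv(\widehat K_t\cup L)|\le(1+\theta)^d|M|$. This convex hull contains $N$, and $N\subset M$. So
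\[
|\widehat K_t\setminus M|\le\big((1+\theta)^d-(1-\theta)^d\big)|M|\le2d\theta\,e^{d\theta}|M|\le17\delta|M| .
\]

\smallskip
The last two ranges together contribute at most $17\delta$ to $|K\setminus\Gamma|$. By Lemma~\ref{lem:1D}(ii), the part of $K$ below height $\alpha$ has volume at most $\sqrt{2e\eps}\le2\delta$. Altogether $|K\setminus\Gamma|\le44\delta$. Since $|K|=|\Gamma|$, we conclude that $|K\triangle\Gamma|\le88\delta$.
\end{proof}

\begin{remark}\label{rem:noDar}
Inequality \eqref{eq:Dar} was used only to bound $\theta$. One may use instead the stability theorem of Figalli, Maggi and Pratelli \cite{FMP}, with the constant of Harutyunyan \cite[Theorem 1.3]{Har}. For convex bodies $L,M'\subset\R^d$ of equal volume, with $d\ge2$, it states that
\[
|L+M'|^{1/d}\ge2|L|^{1/d}\Big(1+\frac1{400d^6}\min_y\frac{|(L+y)\triangle M'|^2}{|L|^2}\Big).
\]
Take for $M'$ a homothetic copy of $M$ inside $M$ with $|M'|=|L|$. This gives $d\theta\le Cd^{5/2}\sqrt\eps$ whenever the right-hand side is small. The rest of the proof is unchanged, and it yields $A(K)\le Cn^{5/2}\sqrt\eps$ with an absolute constant $C$.
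\end{remark}

\subsection{On the stability constant}
We now prove the second half of Theorem~\ref{thm:cone}. Write points as $(y,s)\in\R^d\times\R$, and let
\[
\Gamma_0=\{(y,s):|y_i|\le s\le1\text{ for all }i\}.
\]
If $n\ge3$, every facet of $\Gamma_0$ other than $\{s=1\}$ misses at least two vertices. So $\Gamma_0$ is a cone in only one way. For convex bodies, convergence in symmetric difference to a convex body implies Hausdorff convergence. Consequently, if cones converge to $\Gamma_0$, then their apexes converge to $0$ and their bases converge to the base of $\Gamma_0$.

\begin{example}[$n\ge3$]
Let $k=\lfloor d/2\rfloor$, so that $k\ge n/4$. Choose $\sigma_i=1$ for $k$ indices, $\sigma_i=-1$ for $k$ other indices, and $\sigma_i=0$ for the remaining index if $d$ is odd. For small $\kappa>0$ set
\[
\ell_i(s)=s+\kappa\sigma_i(1-s),\qquad K=\{(y,s):s\le1,\ |y_i|\le\ell_i(s)\text{ for all }i\}.
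\]
The height in $K$ has density proportional to $ns^{n-1}\big(1-\kappa^2(1-s)^2/s^2\big)_+^k$ on $[0,1]$. So \eqref{eq:first} applies with $g\le kn\kappa^2s^{n-3}(1-s)^2$. Using $\Phi\le b(1-s)$, we find for small $\kappa$ that
\begin{equation}\label{eq:exeps}
\eps\le bkn\kappa^2\int_0^1s^{n-3}(1-s)^3ds+O(\kappa^4)
=\frac{6q_nk\,\kappa^2}{(n-1)(n-2)}+O(\kappa^4)\le\frac{5\kappa^2}n .
\end{equation}

Let $\Gamma$ be any cone with $|K\triangle\Gamma|\le\kappa|K|$, and let $(y^*,s^*)$ be its apex. As $\kappa\to0$ we have $\Gamma\to\Gamma_0$, and so $s^*\to0$. Let $T$ be the homothety with centre $(y^*,s^*)$ and ratio $\lambda=1-1/n$. For small $\kappa$, the cones $\Gamma$ and $T\Gamma$ coincide in the slab $S=\{\frac14\le s\le\lambda^2\}$. Hence
\[
|(K\triangle TK)\cap S|\le2|K\triangle\Gamma| .
\]
In $S$, the sections of $K$ and $TK$ at height $s$ are boxes with half-sides $\ell_i(s)$ and $\ell_i(s)-\ell_i(s^*)/n$, respectively. These half-sides are at most $1$. For one of the two signs, all $k$ indices with that value of $\sigma_i$ have $\ell_i(s^*)$ of that same sign and $|\ell_i(s^*)|\ge\kappa/2$. Thus one box has a fraction at least
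\[
1-\Big(1-\frac\kappa{2n}\Big)^k\ge\frac\kappa9
\]
of its volume outside the other. The slab contains the fraction $\lambda^{2n}-4^{-n}>1/14$ of the volume of $\Gamma_0$. It follows that $A(K)\ge\kappa/260$ for small $\kappa$. In particular $\eps>0$, and \eqref{eq:exeps} gives $A(K)\ge\sqrt{n\eps}/600$.
\end{example}

\begin{example}[$n=2$]
Let $K$ be the quadrilateral with vertices $(0,0)$, $(\pm1,1)$ and $(0,1+\kappa)$. It has area $1+\kappa$, and its centroid has height $(2+\kappa)/3$. Therefore $\eps=\kappa^2/(9(1+\kappa))$.

In the region $\{|y|\le\frac12,\ s\ge\frac34\}$, a triangle close to $K$ is the subgraph of an affine function. The $L^1([-\frac12,\frac12])$ distance from $\kappa|y|$ to the affine functions is $\kappa/8$. So $A(K)\ge\kappa/9$ for small $\kappa$. This completes the proof of Theorem~\ref{thm:cone}.
\end{example}

\section{Quantitative stability for the Winternitz measure}

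In this section $\Delta$ is a simplex of volume $1$. We denote its vertices by $v_0,\dots,v_n$, its barycentric coordinates by $\lambda_0,\dots,\lambda_n$, and its centroid by $c$. Put
\[
H_j=\Big\{\lambda_j\ge\frac1{n+1}\Big\},\qquad\text{so that }|\Delta\cap H_j|=q_n .
\]
The halfspaces $H_j$ cover $\R^n$. Hence every $K\subset\Delta$ satisfies $D(K)\le q_n/|K|$, which implies the first inequality in Theorem~\ref{thm:simplex}. The rest of the section is devoted to the second inequality.

\subsection{The equality case}
We include a proof of the following classical statement for completeness.

\begin{lemma}\label{lem:eq}
If $D(K)=q_n$, then $K$ is a simplex. Moreover, $H_0,\dots,H_n$ are the only halfspaces with $c$ on their boundary that contain exactly the volume $q_n$ of $\Delta$.
\end{lemma}

\begin{proof}
The second assertion follows from the equality case of \eqref{eq:G}, since the base of a cone is a facet.

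For the first, put the centroid at $0$. Let $U$ be the set of unit vectors $u$ with $|K\cap\{x\cdot u\ge0\}|=q_n|K|$. It is compact and nonempty. Suppose that some $w$ satisfies $w\cdot u>0$ on $U$. Then, for small $\tau>0$, every halfspace containing $-\tau w$ contains a fraction of $K$ larger than $q_n$. This contradicts $D(K)=q_n$. Hence $0\in\conv U$, and $\sum_{i=0}^ka_iu_i=0$ for some distinct $u_i\in U$, with $a_i>0$ and $k\le n$.

For each $i$, the body $K$ is a cone with apex $w_i$ over a facet with outer normal $-u_i$. Let $\ell_i$ be the affine function that vanishes on this facet and equals $1$ at $w_i$. Then $\ell_i(0)=1/(n+1)$. Every facet of a cone other than the base contains the apex, so $\ell_i(w_j)=\delta_{ij}$. The relation among the $u_i$ shows that a positive combination of the $\ell_i$ is constant. Evaluating at the points $w_j$ gives $\sum_i\ell_i\equiv1$, and evaluating at $0$ gives $k=n$. Thus the $\ell_i$ are the barycentric coordinates of $\conv\{w_0,\dots,w_n\}\subset K$. They are nonnegative on $K$, so $K$ is this simplex.
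\end{proof}

\subsection{Linearization at the simplex}
Let $K_m\subset\Delta$ be convex bodies, each containing the centroids of all facets of $\Delta$. Suppose that $\rho_m=|\Delta\setminus K_m|>0$ tends to $0$, and that the probability measures
\[
\mu_m=\rho_m^{-1}\mathbf 1_{\Delta\setminus K_m}\,dx
\]
converge weakly to $\mu$. By convexity, every compact subset of the interior of $\Delta$ lies in $K_m$ for large $m$. So $\mu$ is a probability measure on $\partial\Delta$.

\begin{lemma}\label{lem:limit}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item[(a)] For each $j$, the law of $s=1-\lambda_j$ under $\mu$ has on $(0,1)$ a density $s^{n-2}\psi_j(s)$, with $\psi_j\ge0$ convex.
\item[(b)] If $G$ is a face of dimension $k\in\{1,\dots,n-1\}$, the restriction of $\mu$ to $\relint G$ has a convex density $w_G\ge0$ with respect to $k$-dimensional measure.
\item[(c)] If $G$ is a facet, $w_G$ vanishes at the centroid of $G$.
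\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a general observation. Let $P\subset\Delta$ be an $n$-dimensional polytope, let $\pi:\R^n\to\R^k$ be an affine surjection, and put $l=n-k$. Suppose that $g(y)=|P\cap\pi^{-1}(y)|^{1/l}$ is affine on the interior $O$ of $\pi(P)$. Define $g_m$ in the same way, with $P\cap K_m$ in place of $P$.

On each compact convex subset of $O$, and for large $m$, the function $g_m$ is positive and concave by the Brunn--Minkowski inequality. It converges uniformly to $g$ there. So $\varphi_m=(g-g_m)/\rho_m$ is convex and nonnegative. Up to a constant factor, the density of $\pi_\sharp(\mu_m|_P)$ is
\[
\frac{g^l-g_m^l}{\rho_m}=(l+o(1))\,g^{l-1}\varphi_m .
\]
Thus $\varphi_m$ is locally bounded in $L^1$. Being convex, it converges locally uniformly along a subsequence. We conclude that, on $O$, any weak limit of $\pi_\sharp(\mu_m|_P)$ has density $g^{l-1}$ times a nonnegative convex function.

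Part (a) is the case $P=\Delta$ and $\pi=1-\lambda_j$, for which $g$ is proportional to $s$.

For (b), relabel so that $G=\conv\{v_0,\dots,v_k\}$. Use the coordinates $y=(\lambda_1,\dots,\lambda_k)$ and $\zeta=(\lambda_{k+1},\dots,\lambda_n)$. Let $Y$ be any $k$-dimensional polytope in $\relint G$. Take $P=Y\times[0,\tau]^l$ and $\pi(y,\zeta)=y$, where $\tau$ is small and $\mu$ does not charge the hyperplanes $\{\zeta_i=\tau\}$. Here $g$ is constant. So $\pi_\sharp(\mu|_P)$ has a convex density in the interior of $Y$. As $\tau\downarrow0$ through such values, these densities decrease to the density of $\mu|_G$, which is therefore convex. Since $Y$ is arbitrary, (b) follows.

For (c), choose $Y$ with the centroid of $G$ in its interior. The fibre of $P$ over this centroid is a segment. One endpoint is the centroid itself, and the other lies in the interior of $\Delta$. Both are in $K_m$ for large $m$. So $\varphi_m$ vanishes at the centroid, and hence so does $w_G$.
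\end{proof}

\begin{proposition}\label{prop:pos}
We have $\sum_{j=0}^n\big(q_n-\mu(H_j)\big)>0$.
\end{proposition}

\begin{proof}
Since $\sum_j\lambda_j=1$, the sum equals $\sum_j\int\Phi(1-\lambda_j)\,d\mu$. As $\Phi(1)=0$, the $j$-th term is
\[
(b-1)\mu(\{v_j\})+\int_0^1\Phi\,\psi_j\,s^{n-2}ds .
\]
It is nonnegative by Lemma~\ref{lem:Phi}. Suppose that the sum vanishes. Then $\mu$ charges no vertex, and every $\psi_j$ is affine. We show that $w_G=0$ for every face $G$. This gives $\mu=0$, a contradiction.

By convexity, it suffices to find, arbitrarily near each vertex of $G$, points of $\relint G$ where $w_G$ is arbitrarily small. Let $G$ have dimension $k\ge1$, let $v_j$ be one of its vertices, and let $G_j$ be the face of $G$ opposite to $v_j$. Denote by $\bar w_{G,j}(s)$ the average of $w_G((1-s)v_j+sy)$ over $y\in G_j$. This is a convex function of $s\in(0,1)$. The contribution of $\relint G$ to the density $s^{n-2}\psi_j$ is a positive constant times $s^{k-1}\bar w_{G,j}(s)$.

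Suppose first that $k\le n-2$. Since $\psi_j$ is bounded, $\bar w_{G,j}(s)=O(s^{n-1-k})$, which tends to $0$ as $s\to0$. This provides the required points, so $w_G=0$.

Hence $\mu$ is carried by the relative interiors of the facets. Then $\psi_j$ is a positive combination of the convex functions $\bar w_{G,j}$, taken over the facets $G\ni v_j$. Since $\psi_j$ is affine, each of them is affine. It follows that the convex function $s\mapsto w_G((1-s)v_j+sy)$ is affine for almost every $y\in G_j$. By continuity it is affine for every $y\in\relint G_j$.

Take for $y$ the centroid of $G_j$. The segment from $v_j$ to $y$ passes through the centroid of $G$, where $w_G=0$ by Lemma~\ref{lem:limit}(c). A nonnegative affine function that vanishes inside a segment vanishes on all of it. This again provides the required points, and $w_G=0$.
\end{proof}

\subsection{Linear stability}
We use a theorem of Klee \cite{Kle}: if a simplex has minimal volume among those containing a convex body, then the body contains the centroids of its facets. In particular, the body fills at least the fraction $n^{-n}$ of the simplex.

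\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Suppose that the second inequality fails. By affine invariance there are convex bodies $K_m$, all having $\Delta$ as a minimal circumscribed simplex, such that $\rho_m=|\Delta\setminus K_m|>0$ and
\begin{equation}\label{eq:contra}
D(K_m)-q_n=o(\rho_m).
\end{equation}
We pass to subsequences without comment.

The bodies $K_m$ converge to a convex body $K\subset\Delta$. The functional $D$ is continuous, so $D(K)=q_n$, and $K$ is a simplex by Lemma~\ref{lem:eq}. A homothet of $K$ with ratio $1+o(1)$ contains $K_m$. By minimality, $|K|\ge|\Delta|$. Hence $K=\Delta$ and $\rho_m\to0$. Let $\mu$ be the limit measure of the previous subsection, and put
\[
a_j=q_n-\mu(H_j),\qquad\bar a=\frac1{n+1}\sum_{j=0}^na_j .
\]
By Proposition~\ref{prop:pos}, $\bar a>0$.

The only linear relation among the vectors $\nabla\lambda_j$ is that their sum is zero. So there is $\xi\in\R^n$ with $b\,\nabla\lambda_j\cdot\xi=a_j-\bar a$ for all $j$. Let $x_m=c+\rho_m\xi$. By the definition of $D$, there are unit vectors $u_m$ such that the halfspaces $H^m=\{(x-x_m)\cdot u_m\ge0\}$ satisfy
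\[
|K_m\cap H^m|\le D(K_m)\,|K_m| .
\]
Letting $m\to\infty$ and using Lemma~\ref{lem:eq}, we see that $u_m\to\nabla\lambda_j/|\nabla\lambda_j|$ for some $j$.

The halfspace $\{(x-c)\cdot u_m\ge0\}$ contains volume at least $q_n$ of $\Delta$, by \eqref{eq:G}. The section $\Delta\cap\partial H_j$ has area $b|\nabla\lambda_j|$, and areas of sections through interior points vary continuously. Therefore
\[
|\Delta\cap H^m|\ge q_n-\rho_m\,b\,\nabla\lambda_j\cdot\xi+o(\rho_m)=q_n-\rho_m(a_j-\bar a)+o(\rho_m).
\]
By Lemma~\ref{lem:limit}(a) we have $\mu(\partial H_j)=0$. So $|(\Delta\setminus K_m)\cap H^m|=\rho_m\mu(H_j)+o(\rho_m)$. Subtracting and dividing by $|K_m|=1-\rho_m$, we obtain
\[
D(K_m)\ge q_n+\rho_m\big(q_n-\mu(H_j)-a_j+\bar a\big)+o(\rho_m)=q_n+\bar a\rho_m+o(\rho_m).
\]
This contradicts \eqref{eq:contra}.
\end{proof}

\section{Applications}

We now prove Theorem~\ref{thm:BM}. In this section $C$ denotes constants that depend only on $n$. By John's theorem, both distances are bounded in terms of $n$. So we may assume that the deficits are small, and by the equality cases that they are positive.

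\subsection{Banach--Mazur distance to a simplex}
Let $\Delta\supset K$ be a minimal simplex, with $|\Delta|=1$. Put $\rho=|\Delta\setminus K|$ and $\tau=(e\rho)^{1/n}$. Let $x\in c+(1-\tau)(\Delta-c)$. The simplex $x+\tau(\Delta-c)$ has centroid $x$ and lies in $\Delta$.

If $x\notin K$, some halfspace with $x$ on its boundary misses $K$. Applying \eqref{eq:G} to the small simplex then gives $\rho\ge q_n\tau^n>\rho$, which is absurd. Hence
\[
c+(1-\tau)(\Delta-c)\subset K\subset\Delta,
\]
and the second estimate of Theorem~\ref{thm:BM} follows from Theorem~\ref{thm:simplex}.

\begin{example}\label{ex:trunc}
Let $K=\Delta\cap\{\lambda_0\le1-\kappa\}$, so that $D(K)-q_n=O(\kappa^n)$. The vertices of $K$ are $v_i$ and $v_i'=(1-\kappa)v_0+\kappa v_i$, for $1\le i\le n$.

A largest simplex in $K$ can be chosen with its vertices among these points. It then uses both $v_i$ and $v_i'$ for some $i$. Computing its determinant in barycentric coordinates shows that its volume is at most $1-\kappa$. So if a simplex $\Gamma$ satisfies $\Gamma\subset K\subset\lambda\Gamma+y$, then
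\[
\lambda^n\ge\frac{1-\kappa^n}{1-\kappa}\ge1+\kappa .
\]
Thus the exponent $1/n$ is optimal.
\end{example}

\subsection{Banach--Mazur distance to a cone}
We return to the notation of Section~\ref{sec:cone}, and put $\kappa=\eps^{1/(n+1)}$ and $t_1=\alpha+\kappa$. An affine map preserving the coordinate $t$ changes neither $r$ nor the fractions of the volume between given heights. We use such a map to arrange that $B\subset M=K_0\subset dB$, and we define $\widehat K_t$ and $\Gamma$ from the new body. Then $\Gamma$ lies between two balls whose radii depend only on $n$. So it suffices to prove that $d_H(K,\Gamma)\le C\kappa$ after a suitable shear.

\smallskip
\emph{Sections with $t_1\le t\le0$.} By Lemma~\ref{lem:1D}(iii), $1-r(t)\le C\eps/\kappa^2=C\kappa^d$ in this range. Also $|\frac12(\widehat K_t+M)|\le|M|$, by \eqref{eq:concave}. So Lemma~\ref{lem:two}(b) gives vectors $y_t$ with $d_H(\widehat K_t,M+y_t)\le C\kappa$. Choose the shear so that $y_{t_1}=0$. Then \eqref{eq:concave} gives $h_{\widehat K_t}\ge h_M-C\kappa$ on the unit sphere, which forces $|y_t|\le C\kappa$. Hence $d_H(\widehat K_t,M)\le C\kappa$ throughout this range.

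\smallskip
\emph{The other sections.} By \eqref{eq:concave}, $h_{\widehat K_t}$ is a concave function of $z$. Extrapolating from $t_1$ and $0$, we get
\[
\widehat K_t\subset M+C(1+|z(t)|)\kappa B .
\]
The body $K$ contains a cone over $K_{t_1}$ of height $t_1-t_-$. By Lemma~\ref{lem:1D}(ii) and (iii), the fraction of $K$ below height $t_1$ is at most $\sqrt{2\eta}+\kappa\le C\kappa$. Since $r(t_1)\ge\frac12$, it follows that $t_1-t_-\le C\kappa$. In particular $1+z(t)$ is bounded below by a positive constant on $K$. Dividing the inclusion above by $1+z(t)$, we conclude that $K\subset\Gamma+C\kappa B$.

\smallskip
\emph{The reverse inclusion.} The base of $\Gamma$ is within $C\kappa$ of the section of $K$ at height $t_1$. By Lemma~\ref{lem:1D}(i), $\beta-t_+\le C\kappa$. Since $K\subset\Gamma+C\kappa B$, a highest point of $K$ is within $C\kappa$ of the apex of $\Gamma$. By convexity, $\Gamma\subset K+C\kappa B$. This proves the first estimate of Theorem~\ref{thm:BM}.

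\begin{example}
To see that the exponent $1/(n+1)$ is optimal, we truncate $\Gamma_0$ at a vertex of its base. Let $w=(1,\dots,1)\in\R^n$ and
\[
K=\Gamma_0\cap\{s+y_1+\dots+y_d\le n-\kappa\}.
\]
The removed part has volume $O(\kappa^n)$. It lies in $\{s\ge1-C\kappa\}$, where $\Phi=O(\kappa)$. So \eqref{eq:first} gives $\eps=O(\kappa^{n+1})$. It remains to show that $\dist(K,\mathrm{cones})\ge\kappa/C$. For $n=2$ this is Example~\ref{ex:trunc}.

Let $n\ge3$, and let $\Gamma$ be a cone with $\gamma=d_H(K,\Gamma)\le\kappa$. As $\kappa\to0$, its apex and base converge to those of $\Gamma_0$. The apex is the point of $\Gamma$ with the least value of $s$, so it lies within $C\gamma$ of $0$.

The base lies in the graph $s=\ell(y)$ of an affine function. We have $\ell\le1+\gamma$ on $[-\frac12,\frac12]^d$. Since $(0,1)\in K$, we also have $\ell\ge1-\gamma$ at some point within $\gamma$ of $y=0$. Hence $|\ell-1|\le C\gamma$ on $[-2,2]^d$.

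Finally, $\Gamma$ contains a point within $\gamma$ of $w/2\in K$. The ray from the apex through this point meets the base within $C\gamma$ of $w$. So $w$ is within $C\gamma$ of $K$, which forces $\gamma\ge\kappa/C$. Inclusions $\Gamma\subset K\subset\lambda\Gamma+y$ imply $d_H(K,\Gamma)\le C(\lambda-1)$, so the claim follows.
\end{example}

\begin{thebibliography}{MNRY}
\bibitem[Bla]{Bla} W. Blaschke, \emph{Vorlesungen \"uber Differentialgeometrie II}, Springer, 1923.
\bibitem[B\"or]{Bor} K. B\"or\"oczky Jr., The stability of the Rogers--Shephard inequality and of some related inequalities, \emph{Adv. Math.} 190 (2005).
\bibitem[BGG]{BGG} R. Brandenberg, B. Gonz\'alez Merino, F. Grundbacher, Tight stability estimates near the simplex and applications for the Banach--Mazur distance and Rogers--Shephard-type inequalities, arXiv:2607.27041.
\bibitem[BOS]{BOS} V.-E. Brunel, S. Ohta, J. Serres, A generalization of Gr\"unbaum's inequality in RCD$(0,N)$-spaces, preprint, 2024.
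\bibitem[BV]{BV} D. Bertsimas, S. Vempala, Solving convex programs by random walks, \emph{J. ACM} 51 (2004).
\bibitem[CN]{CN} A. Caplin, B. Nalebuff, On 64\%-majority rule, \emph{Econometrica} 56 (1988).
\bibitem[Dar]{Dar} S. Dar, A Brunn--Minkowski-type inequality, \emph{Geom. Dedicata} 77 (1999).
\bibitem[DC]{DarProof} \emph{A proof of Dar's conjecture}, preprint, arXiv:2612.29265, 2026.
\bibitem[Dis]{Dis} V. I. Diskant, A generalization of Bonnesen's inequalities, \emph{Soviet Math. Dokl.} 14 (1973).
\bibitem[FMP]{FMP} A. Figalli, F. Maggi, A. Pratelli, A refined Brunn--Minkowski inequality for convex sets, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem[Gro]{Gro} H. Groemer, Stability theorems for two measures of symmetry, \emph{Discrete Comput. Geom.} 24 (2000), 301--312.
\bibitem[Gr60]{Gru} B. Gr\"unbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, \emph{Pacific J. Math.} 10 (1960).
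\bibitem[Gr63]{Gru63} B. Gr\"unbaum, Measures of symmetry for convex sets, in \emph{Convexity}, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963.
\bibitem[Har]{Har} D. Harutyunyan, Quantitative anisotropic isoperimetric and Brunn--Minkowski inequalities for convex sets with improved defect estimates, arXiv:1604.04302.
\bibitem[Kle]{Kle} V. Klee, Facet-centroids and volume minimization, \emph{Studia Sci. Math. Hungar.} 21 (1986).
\bibitem[LY]{LY} B. Letwin, V. Yaskin, A generalization of Gr\"unbaum's inequality, arXiv:2410.04741.
\bibitem[MNRY]{MNRY} M. Meyer, F. Nazarov, D. Ryabogin, V. Yaskin, Generalized Gr\"unbaum inequality, arXiv:1706.02373.
\bibitem[NSW]{NSW} S. Nagy, C. Sch\"utt, E. Werner, Data depth and floating body, arXiv:1809.10925.
\bibitem[Sc09]{Sch09} R. Schneider, Stability for some extremal properties of the simplex, \emph{J. Geom.} 96 (2009).
\bibitem[Sc14]{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
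\bibitem[Seg]{Seg} A. Segal, Remark on stability of Brunn--Minkowski and isoperimetric inequalities for convex bodies, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, Springer, 2012.
\bibitem[Tan]{Tan} L. Tanganelli Castrill\'on, An improved stability result for Gr\"unbaum's inequality, arXiv:2410.12072.
\bibitem[XL]{XL} D. Xi, G. Leng, Dar's conjecture and the log-Brunn--Minkowski inequality, \emph{J. Differential Geom.} 103 (2016).
\end{thebibliography}

\end{document}
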